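\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Optimal estimates for the mean outer radii of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_N$ be the convex hull of $N$ independent isotropic log-concave random
vectors with a common law on $\R^n$. For all $1\leq k\leq n$ and
$2\leq N\leq e^n$ we determine the smallest and the largest possible order of
the $k$-th mean outer radius $\Rt_k(K_N)$. The largest one is
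$\max\{\sqrt k,\sqrt{\log N},\sqrt{(k+\log n)/n}\,\log N\}$. If
$\log N\leq cn/(k+\log n)$, we prove that $\E\Rt_k(K_N)$ is asymptotically
equal to its value for a Gaussian polytope. For $\log n\ll k\ll\sqrt n$ this
universal behaviour ends exactly at $\log N\sim n/(2k)$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Convex hulls of random points are among the oldest objects of geometric
probability. The classical theory keeps the dimension fixed and lets the
number of points grow. In asymptotic convex geometry both parameters are
large, and one asks how much the size of the polytope can depend on the body
from which its vertices are drawn.

For isotropic convex bodies this question was studied by Dafnis,
Giannopoulos and Tsolomitis \cite{DGT1,DGT2}, who estimated the volume and
the querma\ss integrals of the random polytope. Alonso-Guti\'errez, Dafnis,
Hern\'andez Cifre and Prochno \cite{ADHP} then introduced the mean outer
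radii, and found their order when there are at most $e^{\sqrt n}$ points.

Our purpose is to obtain the optimal bounds for these radii for any number of
points, and to show that, in essentially the largest possible range, even
their leading constant does not depend on the body.

\medskip

Throughout, $n\geq2$. We write $|\cdot|$ for the Euclidean norm, $B_2^n$ and
$S^{n-1}$ for its unit ball and sphere, and $\sigma$ for the uniform
probability on a sphere. The Grassmannian $G_{n,k}$ carries the Haar
probability $\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F$. The
letters $c,C,c_0,\dots$ stand for positive absolute constants, while
$c_\delta,C_\delta$ may depend on $\delta$. The notation $a\simeq b$ means
$ca\leq b\leq Ca$.

A log-concave probability measure $\mu$ on $\R^n$ is \textit{isotropic} if it
is centered and its covariance matrix is the identity. Given independent
random vectors $X_1,\dots,X_N$ with law $\mu$, the \textit{random polytope
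generated by $\mu$} is $K_N=\conv\{X_1,\dots,X_N\}$. If $X$ is uniformly
distributed in an isotropic convex body $K$ of volume one, with isotropic
constant $L_K$, then $X/L_K$ is isotropic and log-concave. So all our
estimates apply to random polytopes in $K$, once multiplied by $L_K$.

The \textit{$k$-th mean outer radius} of a compact set $P\subset\R^n$ is
\[
\Rt_k(P)=\int_{G_{n,k}}\max_{x\in P}|P_Fx|\,d\nu_{n,k}(F),\qquad 1\leq k\leq n.
\]
It takes the same value on $K_N$ and on $\conv\{\pm X_1,\dots,\pm X_N\}$. For
a symmetric convex set $P$, $\Rt_1(P)$ is the mean width
$w(P)=\int_{S^{n-1}}h_P\,d\sigma$, where $h_P$ is the support function.

\medskip

In this normalization, the main theorem of \cite{ADHP} gives
\begin{equation}\label{eq.ADHP}
\Rt_k(K_N)\simeq\max\left\{\sqrt k,\sqrt{\log N}\right\},
\qquad n^2\leq N\leq e^{\sqrt n},
\end{equation}
with probability at least $1-N^{-s}$ and constants depending on $s$.
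Giannopoulos, Hioni and Tsolomitis \cite{GHT} treated the range
$e^{\sqrt n}\leq N\leq e^n$ with the loss of a factor $(\log\log N)^2$, which
comes from E.~Milman's bound \cite{M} for the mean width of the centroid
bodies $Z_q$. Using Bizeul's optimal mean width estimate \cite{B},
Giannopoulos, Pafis and Tziotziou \cite{GPT} recently improved that bound to
$w(Z_q)\leq C\sqrt{q\log(eq)}$. Inserted in the argument of \cite{GHT}, this
gives, in the same range,
\begin{equation}\label{eq.best}
\E\Rt_k(K_N)\leq C\max\left\{\sqrt k,\sqrt{\log N\,\log\log N},
\sqrt{\frac kn}\,\log N\right\},
\end{equation}
which is the best general upper bound known to us. Our main result is the
optimal one.

\begin{thm}\label{THM order}
Let $K_N$ be a random polytope generated by an isotropic log-concave measure
on $\R^n$. If $2\leq N\leq e^n$, $1\leq k\leq n$ and $s\geq1$, then
\begin{equation}\label{eq.upper}
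\Rt_k(K_N)\leq Cs\max\left\{\sqrt k,\sqrt{\log N},
\sqrt{\frac{k+\log n}{n}}\,\log N\right\}
\end{equation}
with probability at least $1-N^{-s}$, and
\begin{equation}\label{eq.lower}
\Rt_k(K_N)\geq c\max\left\{\sqrt k,\sqrt{\log N}\right\}
\end{equation}
with probability at least $1-e^{-cnN}$. Both bounds, with $s=1$, hold for
$\E\Rt_k(K_N)$. For all such $n,k,N$ they are attained in expectation, up to
absolute constants, by the uniform measures on the cross-polytope and on the
Euclidean ball, respectively.
\end{thm}

Consequently, for $2\leq N\leq e^n$, formula \eqref{eq.ADHP} holds in
expectation for all isotropic convex bodies if and only if
\begin{equation}\label{eq.range}
\log N=O\left(\max\left\{\sqrt n,\frac{n}{k+\log n}\right\}\right).
\end{equation}
For the mean width this moves the endpoint from $e^{\sqrt n}$ to
$e^{n/\log n}$. When $N\geq n^2$, the order in \eqref{eq.lower} already
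follows from \cite{DGT2,GHT} and the slicing theorem \cite{KL2}. What
\eqref{eq.lower} adds is the optimal probability and the small values of $N$,
including the case $N\simeq n$ left open in \cite{ADHP}.

Our second result identifies the leading constant. Let $G_1,\dots,G_N$ be
independent standard Gaussian vectors in $\R^k$, and put
\[
g_{k,N}=\E\max_{1\leq j\leq N}|G_j|.
\]
This is the exact value of $\E\Rt_k(K_N)$ when $\mu$ is Gaussian.

\begin{thm}\label{THM universal}
Let $K_N$ be a random polytope generated by an isotropic log-concave measure
on $\R^n$, and let $1\leq k\leq n$ and $N\geq2$. If
$\log N\leq cn/(k+\log n)$, then
\[
\left|\frac{\E\Rt_k(K_N)}{g_{k,N}}-1\right|\leq C\sqrt{\frac{\log N}{n}}.
\]
For arbitrary $N\geq 2$, the left-hand side is at most $C\log N/\sqrt n$, and
\begin{equation}\label{eq.conc}
\Pro\left(\bigl|\Rt_k(K_N)-\E\Rt_k(K_N)\bigr|\geq u\sqrt{k/n}\right)
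\leq2e^{-cu},\qquad u>0.
\end{equation}
\end{thm}

Thus $\Rt_k(K_N)/g_{k,N}\to1$ in probability as $n\to\infty$, whenever
$\log N\leq cn/(k+\log n)$ or $\log N=o(\sqrt n)$. In view of
\eqref{eq.range}, the order of this range cannot be improved.

The upper bounds come from estimating the logarithmic Laplace transform of
$\mu$ in a random direction. Eldan's stochastic localization \cite{E} controls
this transform only after $\mu$ has been multiplied by a Gaussian factor. The
main new step is a deterministic inequality, Lemma \ref{lem.remove}, which
removes that factor with no loss in the leading term. We rely on several
recent theorems on log-concave measures, which are stated in Section
\ref{SEC known}.

\medskip

Section \ref{SEC lemmas} contains the auxiliary lemmas, and Theorems
\ref{THM order} and \ref{THM universal} are proved in Section \ref{SEC main}.
In Section \ref{SEC critical} we locate the exact end of the Gaussian regime
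for intermediate values of $k$, and find the largest value beyond it:

\begin{thm}\label{THM critical}
Let $n\to\infty$, and let $k$ and $N$ depend on $n$ in such a way that
\[
\frac{k}{\log n}\to\infty,\qquad \frac{k}{\sqrt n}\to0,\qquad
\frac{2k\log N}{n}\to\alpha\in(0,\infty).
\]
Then, the supremum being over all isotropic log-concave measures on $\R^n$,
\[
\sup_\mu\frac{\E\Rt_k(K_N)}{\sqrt{2\log N}}\longrightarrow
\begin{cases}
1&\text{if }\alpha\leq1,\\[1mm]
\dfrac{1+\alpha}{2\sqrt\alpha}&\text{if }\alpha>1.
\end{cases}
\]
The uniform measure on a cone over a Euclidean ball gives the same limit.
\end{thm}

For the other values of $k$ we determine the order of the threshold, but not
its constant.

\section{Further notation and known results}\label{SEC known}

From now on $p=\log N$. We denote by $G$ a standard Gaussian vector in $\R^n$
and by $\Gamma$ a $k\times n$ matrix with independent standard Gaussian
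entries, both independent of everything else. We shall often use that
$g_{k,N}\simeq\sqrt{k+p}$, that $g_{k,N}\leq\sqrt k+\sqrt{2p}$, and that a
$1$-Lipschitz function of a standard Gaussian vector has variance at most $1$
and is $1$-subgaussian about its mean.

The next statement collects the deep results that we need.

\begin{thm}\label{thm.known}
Let $X$ be an isotropic log-concave random vector in $\R^m$, $m\geq1$.
\begin{enumerate}
\item[(a)] {\rm(Klartag and Lehec, \cite{KL2})} The density of $X$ is bounded
by $C^m$.
\item[(b)] {\rm(Letwin, \cite{L}; see also \cite[Appendix A]{B})} For all
$u\in\R^m$,
\[
\bigl\|\E\inner{X}{u}X\otimes X\bigr\|_{\rm HS}^2\leq8|u|^2.
\]
\item[(c)] {\rm(\cite{BKL}, \cite{BK})} For every $1$-Lipschitz function $f$,
\[
\E\exp\bigl(c_0|f(X)-\E f(X)|\bigr)\leq2.
\]
\item[(d)] {\rm(Brazitikos and E.~Milman, \cite{BM})} For all $u>0$,
\[
\Pro\bigl(|X|\leq\sqrt m-u\bigr)\leq e^{-cu^2}.
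\]
\end{enumerate}
\end{thm}

Part (c) is the usual concentration form of the
Kannan--Lov\'asz--Simonovits conjecture, proved in the quoted papers as a
dimension-free Poincar\'e inequality. It implies
\begin{equation}\label{eq.maxnorm}
\E\max_{1\leq j\leq N}\bigl(|X_j|-\sqrt n\bigr)_+\leq\frac{\log(2N)}{c_0}\leq Cp.
\end{equation}

We also need the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}: of
two Gaussian processes with the same means, the one with larger $L_2$
increments has the larger expected supremum. It gives the following form of
the Chevet--Gordon inequality. If $f:\R^n\to\R$ is convex and
$\ell$-Lipschitz, then
\begin{equation}\label{eq.chevet}
\E\max_{u\in S^{k-1}}f(\Gamma^Tu)\leq\E f(G)+\ell\sqrt k.
\end{equation}
Indeed, the Legendre transform $f^*$ is finite only inside $\ell B_2^n$. One
compares $\inner{\Gamma x}{u}-f^*(x)$ with
$\inner{G}{x}+\ell\inner{G_1}{u}-f^*(x)$, using the identity
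$\|u\otimes x-v\otimes y\|_{\rm HS}^2=|x-y|^2+\inner xy|u-v|^2$ for unit
vectors $u,v$.

When bounding $\E\Rt_k(K_N)$ from above we may, and do, assume that $\mu$ has
compact support. The general case follows by conditioning $\mu$ on a large
ball, making it isotropic again, and passing to the limit. The
\textit{logarithmic Laplace transform} of $\mu$ is the convex function
\[
\Lambda(\eta)=\log\int e^{\inner\eta x}\,d\mu(x)\geq0.
\]
We write $V_q=\{\Lambda\leq q\}$, and $\|\cdot\|_V$ for the gauge of a convex
set $V$ with the origin in its interior.

A centered real log-concave variable $Z$ with variance $v^2$ satisfies
$|\E Z^3|\leq2v^3$ (Bubeck and Eldan, \cite{BE}). Applied to the exponential
tilts of $Z$, this shows that $\psi(s)=\log\E e^{sZ}$ satisfies
$|((\psi'')^{-1/2})'|\leq1$. Hence $\psi''(s)\leq v^2(1-sv)^{-2}$ for
$0\leq s<1/v$, and
\begin{equation}\label{eq.1d}
\log\E e^Z\leq\log\frac1{1-v}\qquad\text{if }v<1.
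\end{equation}

Finally, we recall stochastic localization (see \cite{E,KL1,KL3}). For
$t\geq0$ let
\[
\Phi_t(\theta)=\log\int e^{\inner\theta x-t|x|^2/2}\,d\mu(x).
\]
For $t>0$, Pr\'ekopa's theorem shows that the function
\begin{equation}\label{eq.U}
U_t(y)=-\log\int e^{-t|x-y|^2/2}\,d\mu(x)=\frac t2|y|^2-\Phi_t(ty)
\end{equation}
is convex, that is, $\nabla^2\Phi_t\leq I/t$. Let $\theta_t=tX+B_t$, where
$X$ has law $\mu$ and $B$ is an independent Brownian motion. Let $\mu_t$ be
the log-concave probability measure proportional to
$e^{\inner{\theta_t}x-t|x|^2/2}d\mu(x)$. Its barycenter is
$a_t=\nabla\Phi_t(\theta_t)$ and its covariance is
$A_t=\nabla^2\Phi_t(\theta_t)$. Then $W_t=\theta_t-\int_0^ta_s\,ds$ is a
standard Brownian motion, and
\begin{equation}\label{eq.sde}
\begin{gathered}
da_t=A_t\,dW_t,\qquad dA_t=\sum_{i=1}^nT_{i,t}\,dW_{i,t}-A_t^2\,dt,\\
d\bigl(\Phi_t(\theta_t)\bigr)=\inner{a_t}{dW_t}+\tfrac12|a_t|^2\,dt,
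\end{gathered}
\end{equation}
where $T_{i,t}=\int(x-a_t)_i\,(x-a_t)\otimes(x-a_t)\,d\mu_t(x)$.

\section{Some auxiliary lemmas}\label{SEC lemmas}

We begin by replacing random projections with Gaussian matrices.

\begin{lemma}\label{lem.matrix}
If $P=\conv\{x_1,\dots,x_N\}\subset\R^n$ and $1\leq k\leq n$, then
\[
\sqrt{n-1}\,\Rt_k(P)\leq\E\max_{j}|\Gamma x_j|
\leq\bigl(\sqrt n+\sqrt{2\log N}\bigr)\Rt_k(P).
\]
\end{lemma}

\begin{proof}
Write $\Gamma=SO$ with $S=(\Gamma\Gamma^T)^{1/2}$. The matrix $O$ is
independent of $S$, its rows are orthonormal, and they span a Haar distributed
subspace $F$. Thus $y_j=Ox_j$ satisfies $|y_j|=|P_Fx_j|$. For fixed
$y\in\R^k$, the variable $|Sy|=|\Gamma^Ty|$ has the law of $|y||G|$. We have
$\E|G|\geq\sqrt{n-1}$, and the maximum of any $N$ copies of $|G|$, independent
or not, has expectation at most $\sqrt n+\sqrt{2\log N}$. It remains to
integrate $\max_j|Sy_j|$ first in $S$ and then in $O$.
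\end{proof}

The next four lemmas lead to the upper bounds. For $\eta\in\R^n$, let
$\mu_\eta$ be the probability measure with density
$e^{\inner\eta x-\Lambda(\eta)}$ with respect to $\mu$. Let
$z=\nabla\Lambda(\eta)$ be its barycenter, let
$\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of its covariance
$\nabla^2\Lambda(\eta)$, and put $J=\inner\eta z$. The relative entropy of
$\mu_\eta$ is
\[
H(\mu_\eta|\mu)=J-\Lambda(\eta)\in[0,J].
\]
The idea of following the covariance along the tilts by means of third moments
goes back to Eldan and Klartag \cite{EK}.

\begin{lemma}\label{lem.tilt}
We have
\begin{equation}\label{eq.spectrum}
\sum_{i=1}^n\log^2\lambda_i\leq8J\qquad\text{and}\qquad
\lambda_m\leq C\left(1+\frac Jm\right)^2,\quad1\leq m\leq n.
\end{equation}
Moreover, if $m=\min\{n,\lfloor J\rfloor\}$ and $t>0$, then
\begin{equation}\label{eq.water}
\sum_{i\leq m}\log(1+t\lambda_i)+\frac t2\sum_{i>m}\lambda_i
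\leq\frac{tn}2+C_0\sqrt t\left(\frac{tn}2+J\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_s=\nabla^2\Lambda(s\eta)$. Then
$\Sigma_s'=\E\inner Y\eta Y\otimes Y$, where $Y$ is a vector with law
$\mu_{s\eta}$ minus its mean. Theorem \ref{thm.known}(b), applied to
$\Sigma_s^{-1/2}Y$, gives
\[
\bigl\|\Sigma_s^{-1/2}\Sigma_s'\Sigma_s^{-1/2}\bigr\|_{\rm HS}^2
\leq8\inner{\Sigma_s\eta}\eta.
\]
Hence $D(s)=\tr(\log^2\Sigma_s)$ satisfies $D(0)=0$ and
\[
D'(s)=2\tr\bigl((\log\Sigma_s)\,\Sigma_s^{-1/2}\Sigma_s'\Sigma_s^{-1/2}\bigr)
\leq2\sqrt{D(s)}\sqrt{8\inner{\Sigma_s\eta}\eta}.
\]
Since $\int_0^1\inner{\Sigma_s\eta}\eta\,ds=J$, integration and the
Cauchy--Schwarz inequality yield $D(1)\leq8J$.

For the second estimate, let $E$ be spanned by the first $m$ eigenvectors, and
let $f$ and $f_\eta$ be the densities of the marginals of $\mu$ and $\mu_\eta$
on $E$. Write $f=\|f\|_\infty e^{-\psi}$, with $\psi$ convex and
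$\min\psi=\psi(x_0)=0$, and put
\[
h=\log\|f\|_\infty-\int_Ef_\eta\log f_\eta.
\]
Relative entropy decreases under projections, so
$\int f_\eta\log(f_\eta/f)\leq J$. This reads $\int f_\eta\psi\leq J+h$. For
$0<\beta<1$ we have $\psi(x_0+\beta x)\leq\beta\psi(x_0+x)$, and therefore
$\int e^{-\beta\psi}\leq\beta^{-m}/\|f\|_\infty$. By Jensen's inequality,
\[
h\leq\log\|f\|_\infty+\beta\int_Ef_\eta\psi+\log\int_Ee^{-\beta\psi}
\leq\beta(J+h)+m\log\frac1\beta.
\]
The choice $\beta=m/(2m+J)$ gives $h\leq2m+m\log(2+J/m)$. On the other hand,
$\|f\|_\infty\geq(2\pi e)^{-m/2}$ because $f$ is isotropic, and
$\|f_\eta\|_\infty\leq C^m\lambda_m^{-m/2}$ by Theorem \ref{thm.known}(a).
Thus $h\geq\frac m2\log\lambda_m-Cm$, and \eqref{eq.spectrum} follows.

Now let $m=\min\{n,\lfloor J\rfloor\}$. For $i\leq m$ we have
$\lambda_i\leq CJ^2/i^2$, so
\[
\sum_{i\leq m}\log(1+t\lambda_i)
\leq\int_0^\infty\log\left(1+\frac{CtJ^2}{x^2}\right)dx=\pi\sqrt{Ct}\,J.
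\]
For $i>m$ we have $\lambda_i\leq C$, and hence
$\lambda_i\leq1+C|\log\lambda_i|$. By \eqref{eq.spectrum},
$\sum_{i>m}\lambda_i\leq n+C\sqrt{nJ}$. Since
$t\sqrt{nJ}\leq\sqrt t\,(tn+J)/2$, we obtain \eqref{eq.water}.
\end{proof}

We can now bound $\Lambda$ in terms of $\Phi_t$. The decomposition of
$\mu_\eta$ used in the proof is modelled on reverse water-filling in rate
distortion theory \cite[Chapter 10]{CT}.

\begin{lemma}\label{lem.remove}
Let $t>0$ and $\varepsilon=C_0\sqrt t$. For every $\zeta\in\R^n$,
\[
\Lambda\left(\frac\zeta{1+\varepsilon}\right)\leq(1+\varepsilon)\frac{tn}2
+\sup_{\theta\in\R^n}\left(\Phi_t(\theta)-\frac{|\theta-\zeta|^2}{2t}\right).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a probability measure with barycenter $z_\rho$ and
$H(\rho|\mu)<\infty$. Jensen's inequality in \eqref{eq.U} gives, for all
$y\in\R^n$,
\begin{equation}\label{eq.gibbs}
U_t(y+z_\rho)\leq H(\rho|\mu)+\frac t2\tr\Cov(\rho)+\frac t2|y|^2.
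\end{equation}
Put $\eta=\zeta/(1+\varepsilon)$, take $m$ as in \eqref{eq.water}, and let $E$
be spanned by the first $m$ eigenvectors of $\nabla^2\Lambda(\eta)$. Let $Y$
have law $\mu_\eta$, and let $\rho$ be the conditional law of $Y$ given
$S=P_E(Y+G/\sqrt t)$. Then $\E z_\rho=z$.

The difference $\E H(\rho|\mu)-H(\mu_\eta|\mu)$ is the mutual information of
$Y$ and $S$. It equals the entropy of $S$ minus the entropy of
$P_EG/\sqrt t$. As Gaussian vectors maximize entropy for a given covariance,
\[
\E H(\rho|\mu)\leq J-\Lambda(\eta)+\frac12\sum_{i\leq m}\log(1+t\lambda_i).
\]
Also, $z_\rho=\E(Y|S)$ is at least as close to $Y$ in $L_2$ as the best affine
function of $S$. Hence
\[
\E\tr\Cov(\rho)\leq\sum_{i\leq m}\frac{\lambda_i}{1+t\lambda_i}
+\sum_{i>m}\lambda_i.
\]
We average \eqref{eq.gibbs}, using the convexity of $U_t$, the inequality
$x/(1+x)\leq\log(1+x)$ and \eqref{eq.water}. The result is
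\[
U_t(y+z)\leq\frac t2|y|^2+(1+\varepsilon)J-\Lambda(\eta)
+(1+\varepsilon)\frac{tn}2.
\]
Finally, $(1+\varepsilon)J=\inner\zeta z$. For $y=\zeta/t$, formula
\eqref{eq.U} turns the last inequality into
\[
\Lambda(\eta)\leq(1+\varepsilon)\frac{tn}2+\Phi_t(\zeta+tz)-\frac t2|z|^2,
\]
and we take $\theta=\zeta+tz$.
\end{proof}

The following estimate for the covariance process is standard (compare
\cite{E,KL1}). We give the proof because we need a threshold close to $1$.

\begin{lemma}\label{lem.cov}
Let $0<\delta\leq1$ and $\tau=\inf\{t:\|A_t\|_{\rm op}\geq1+\delta\}$. If
$0<t\leq c_\delta/\log n$, then
\[
\Pro(\tau\leq t)\leq\frac{t^2}{n^2},\qquad\E|a_t|^2\leq5nt,\qquad
\E|\Phi_t(\theta_t)|\leq2nt^2+2t\sqrt n.
\]
\end{lemma}

\begin{proof}
Theorem \ref{thm.known}(b), applied to the isotropic image of $\mu_s$, gives
\[
\sum_i|T_{i,s}u|^2
=\left\|\int\inner{x-a_s}u\,(x-a_s)\otimes(x-a_s)\,d\mu_s\right\|_{\rm HS}^2
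\leq8\|A_s\|_{\rm op}^2\inner{A_su}u.
\]
So $\sum_iT_{i,s}^2\leq32A_s$ for $s<\tau$. Let $m\geq2$ be an integer. For
$A\geq0$ and symmetric $T$ one has $\tr(A^iTA^jT)\leq\tr(A^{i+j}T^2)$. By
It\^o's formula, the drift of $\tr A_s^m$ before time $\tau$ is therefore at
most
\[
\frac{m(m-1)}2\tr\Bigl(A_s^{m-2}\sum_iT_{i,s}^2\Bigr)
\leq16m^2\tr A_s^{m-1}\leq16m^2(n+\tr A_s^m).
\]
Gronwall's inequality gives $\E\tr A_{t\wedge\tau}^m\leq2ne^{16m^2t}$. With
$m=\lfloor\delta/(64t)\rfloor$ and $c_\delta$ small enough, we get
\[
\Pro(\tau\leq t)\leq2ne^{16m^2t}(1+\delta)^{-m}
\leq2ne^{-\delta^2/(512t)}\leq\frac{t^2}{n^2}.
\]
Since $A_s\leq I/s$, it follows that
$\E\tr A_s^2\leq4n+ns^{-2}\Pro(\tau\leq s)\leq5n$ for $s\leq t$. The other two
estimates follow from \eqref{eq.sde} and the It\^o isometry.
\end{proof}

For the Gaussian measure, $V_q$ is the ball of radius $\sqrt{2q}$. We now show
that, in a random direction, $V_q$ reaches almost as far, and that this stays
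true for its inner parallel bodies
\[
V_{q,r}=\{\eta\in\R^n:\eta+rB_2^n\subseteq V_q\},\qquad 0<r<1.
\]

\begin{lemma}\label{lem.level}
Let $0<\delta\leq1/8$, $r=1-4\delta$ and
$2\log(1/\delta)\leq q\leq c_\delta n/\log n$. Then
$\delta B_2^n\subseteq V_{q,r}$ and
\[
\E\|G\|_{V_{q,r}}\leq\sqrt{\frac n{2q}}
\left(1+\frac{C_\delta}{\sqrt q}\right)+C_\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.1d}, $\Lambda\leq\log(1/\delta)\leq q/2$ on $(1-\delta)B_2^n$.
This proves the inclusion, so the gauge $\|\cdot\|=\|\cdot\|_{V_{q,r}}$ is at
most $|\cdot|/\delta$. Put $t=2q/n$ and $\varepsilon=C_0\sqrt t$. We take
$c_\delta$ so small that Lemma \ref{lem.cov} applies, $t\leq1/4$,
$\varepsilon\leq\delta$ and $\delta^2/(2t)>\log(1/\delta)$. By \eqref{eq.sde},
\begin{equation}\label{eq.xi}
\xi:=\theta_t-ta_t=\int_0^t(I-sA_s)\,dW_s.
\end{equation}
We first estimate $\|\xi\|$, and then compare $\xi$ with $W_t$.

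Suppose that $\tau>t$. The function
\[
\omega(h)=\Phi_t(\theta_t+h)-\Phi_t(\theta_t)-\inner{a_t}h
=\log\int e^{\inner h{x-a_t}}\,d\mu_t(x)
\]
is non-negative. If $|h|\leq1-2\delta$, then
$\inner{A_th}h^{1/2}\leq1-\delta$, and \eqref{eq.1d} gives
$\omega(h)\leq\log(1/\delta)$. Fix $v$ with $|v|\leq1-3\delta$, and let
\[
\psi(h)=\omega(h)-\frac{|h-v|^2}{2t}.
\]
This function is concave, because $\nabla^2\Phi_t\leq I/t$. It is non-negative
at $v$ and negative on the sphere $|h-v|=\delta$, hence also negative outside
that sphere. Therefore $\sup\psi\leq\log(1/\delta)$. For $\zeta=\xi+v$ and
$\theta=\theta_t+h$ we have $\theta-\zeta=ta_t+h-v$, and so
\[
\Phi_t(\theta)-\frac{|\theta-\zeta|^2}{2t}
=\Phi_t(\theta_t)-\frac t2|a_t|^2+\inner{a_t}v+\psi(h).
\]
Lemma \ref{lem.remove} now yields
\[
\Lambda\left(\frac{\xi+v}{1+\varepsilon}\right)\leq q+\Delta,\qquad
\Delta=\varepsilon q+|\Phi_t(\theta_t)|+|a_t|+\log\frac1\delta.
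\]
Note that $(1+\varepsilon)r\leq1-3\delta$. Thus the convex function
$\eta\mapsto\max_{|v|\leq r}\Lambda(\eta+v)$ is at most $q+\Delta$ at
$\xi/(1+\varepsilon)$. It is at most $q/2$ at the origin, and consequently
\[
\|\xi\|\leq(1+\varepsilon)\left(1+\frac{2\Delta}q\right)
\qquad\text{on }\{\tau>t\}.
\]
Lemma \ref{lem.cov} gives $\E\Delta/q\leq C_\delta(\sqrt t+1/\sqrt q)$. Since
$0\leq sA_s\leq I$, we have $\E|\xi|^2\leq nt$, so the event $\{\tau\leq t\}$
contributes at most $\delta^{-1}\sqrt{nt\,\Pro(\tau\leq t)}\leq\sqrt t/\delta$
to $\E\|\xi\|$. Altogether,
\begin{equation}\label{eq.xibound}
\E\|\xi\|\leq1+C_\delta\left(\sqrt t+\frac1{\sqrt q}\right).
\end{equation}

By \eqref{eq.xi}, $W_t=\xi+M_1+M_2$, where
\[
M_1=\int_0^tQ_s\,dW_s,\qquad Q_s=sA_s\mathbf 1_{\{s<\tau\}},\qquad
M_2=\int_0^tsA_s\mathbf 1_{\{s\geq\tau\}}\,dW_s.
\]
As before, $\E\|M_2\|\leq\delta^{-1}\sqrt{nt\,\Pro(\tau\leq t)}\leq\sqrt t/\delta$.
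For $M_1$ we use Maurey's argument, as in \cite{EL}. We have
$0\leq Q_s\leq2tI$. If $W'$ is an independent Brownian motion, both vectors
$M_1\pm\int_0^t(4t^2I-Q_s^2)^{1/2}dW_s'$ have the law of $2tW_t$, by L\'evy's
characterization. Hence $\E\|M_1\|\leq2t\,\E\|W_t\|$. We conclude that
\[
(1-2t)\sqrt t\;\E\|G\|\leq\E\|\xi\|+\frac{\sqrt t}\delta,
\]
and \eqref{eq.xibound} finishes the proof.
\end{proof}

In particular,
\begin{equation}\label{eq.levelall}
\E\|G\|_{V_q}\leq C\left(\sqrt{\frac nq}+\sqrt{\log n}\right)
\qquad\text{for all }q\geq5.
\end{equation}
Indeed, if $c_{1/8}n/\log n\geq5$, we apply the lemma with $\delta=1/8$ at the
level $\min\{q,c_{1/8}n/\log n\}$. Otherwise $n$ is bounded, and
$\|G\|_{V_q}\leq2|G|$ by \eqref{eq.1d}.

To keep the leading constant we use the full strength of Lemma
\ref{lem.level}. Let
\[
\phi_k(x)=\int_{S^{k-1}}e^{xu_1}\,d\sigma(u),\qquad x\geq0.
\]
This function is convex and increasing.

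\begin{proposition}\label{prop.chernoff}
Let $0<\delta\leq1/8$ and $2\log(1/\delta)\leq q\leq c_\delta n/\log n$. For
all $k$ and $N$,
\[
\E\Rt_k(K_N)\leq\frac{\phi_k^{-1}(Ne^q)}{\sqrt{n-1}}
\left(\max\left\{\sqrt{\frac n{2q}}\left(1+\frac{C_\delta}{\sqrt q}\right),
\frac{\sqrt k}{1-4\delta}\right\}+C_\delta\right).
\]
\end{proposition}

\begin{proof}
Put $Q=\max_{u\in S^{k-1}}\|\Gamma^Tu\|_{V_q}$. For fixed $\Gamma$,
\[
\int\phi_k\left(\frac{|\Gamma x|}Q\right)d\mu(x)
=\int_{S^{k-1}}e^{\Lambda(\Gamma^Tu/Q)}\,d\sigma(u)\leq e^q.
\]
By Jensen's inequality, $\E\max_j|\Gamma X_j|\leq\phi_k^{-1}(Ne^q)\,\E Q$. In
view of Lemma \ref{lem.matrix}, it remains to estimate $\E Q$.

Let $r=1-4\delta$ and $M=\E\|G\|_{V_{q,r}}+2/\delta$, and let $f$ be the
Euclidean distance to the convex set $MV_{q,r}$. The gauge of $V_{q,r}$ is
$\delta^{-1}$-Lipschitz, so $f(G)=0$ with probability at least $3/4$, by
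Chebyshev's inequality. Since $f(G)$ has variance at most $1$, we get
$\E f(G)\leq2$. By \eqref{eq.chevet}, the variable $Z=\max_uf(\Gamma^Tu)$ has
mean at most $\sqrt k+2$. It is a $1$-Lipschitz function of $\Gamma$, so
$\E(Z-\sqrt k)_+\leq3$. For every $u\in S^{k-1}$,
\[
\Gamma^Tu\in MV_{q,r}+ZB_2^n\subseteq\max\{M,Z/r\}\,(V_{q,r}+rB_2^n)
\subseteq\max\{M,Z/r\}\,V_q.
\]
Hence $\E Q\leq\max\{M,\sqrt k/r\}+6$, and Lemma \ref{lem.level} bounds $M$.
\end{proof}

When there are few points, it is enough to know that $|X|$ is concentrated.

\begin{lemma}\label{lem.few}
For all $k$ and $N\geq2$,
\begin{equation}\label{eq.decouple}
\sqrt{n-1}\,\E\Rt_k(K_N)\leq\E\max_j|X_j||G_j|\leq(\sqrt n+Cp)\,g_{k,N}.
\end{equation}
If $p(k+p)\leq2c_1^2n$, then
$\E\Rt_k(K_N)\leq\bigl(1+C\sqrt{p/n}\bigr)g_{k,N}$.
\end{lemma}

\begin{proof}
Conditioning on $\Gamma$ and applying Jensen's inequality, we see that
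$\Pro(\max_j|\Gamma X_j|\leq x)\geq\Pro(|\Gamma X_1|\leq x)^N$. Moreover,
$|\Gamma X_1|$ has the law of $|X_1||G_1|$. Together with Lemma
\ref{lem.matrix} and \eqref{eq.maxnorm}, this proves \eqref{eq.decouple}.

Write $g=g_{k,N}$, $Y_j=|G_j|$, $Y^*=\max_jY_j$ and $Z_j=(|X_j|-\sqrt n)_+$.
Then
\[
\max_j\frac{|X_j|Y_j}{\sqrt n}\leq\max_j\left(Y_j+\frac{gZ_j}{\sqrt n}\right)
+\frac{(Y^*-g)_+\max_jZ_j}{\sqrt n}.
\]
The last term has expectation at most $Cp/\sqrt n\leq C'g\sqrt{p/n}$. Let
$\beta=c_0\sqrt n/g$. Since $\E e^{c_0Z_j}\leq2$, Jensen's inequality in the
variables $Z_j$ gives
\[
\E\max_j\left(Y_j+\frac{gZ_j}{\sqrt n}\right)\leq g+\frac{\log2+\E S}\beta,
\qquad S=\log\sum_{j=1}^Ne^{-\beta(Y^*-Y_j)}.
\]
So it suffices to prove that $\E S\leq C\sqrt p$.

Let $f(x)$, proportional to $x^{k-1}e^{-x^2/2}$, be the density of $Y_1$, and
let $\Psi(x)=\Pro(Y_1>x)$. Put $x_1=\sqrt k+2\sqrt p$ and $\ell=4\sqrt p+3$.
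On $(0,x_1+1]$ we have $-(\log f)'(x)=x-(k-1)/x\leq\ell$. Hence, for
$x\leq x_1$,
\[
\Psi(x)\geq f(x)\int_0^1e^{-\ell s}\,ds\geq\frac{f(x)}{2\ell}
\geq\frac{f(x)}\beta,
\]
where the last step holds if $c_1$ is small enough. The variables
$U_j=\Psi(Y_j)$ are independent and uniform in $[0,1]$. Denote by
$U_{(1)}\leq\dots\leq U_{(N)}$ their order statistics. On the event
$\{Y^*\leq x_1\}$, integrating $f/\Psi\leq\beta$ from $Y_j$ to $Y^*$ gives
$e^{-\beta(Y^*-Y_j)}\leq U_{(1)}/U_j$. The complementary event has probability
at most $Ne^{-2p}=1/N$, and $S\leq p$ always. As $\E(U_{(1)}/U_{(j)})=1/j$, we
obtain
\[
\E S\leq\log\sum_{j=1}^N\frac1j+\frac pN\leq\log(1+p)+1\leq C\sqrt p.\qedhere
\]
\end{proof}

All the lower bounds in Theorems \ref{THM order} and \ref{THM universal} will
use the following version of Sudakov's inequality.

\begin{lemma}\label{lem.separated}
Let $x_1,\dots,x_N\in\R^n$ satisfy $|x_j|\geq d$ for all $j$ and
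$|x_i\pm x_j|\geq\sqrt2\,d$ for all $i\neq j$. Then
\[
\Rt_k(\conv\{x_1,\dots,x_N\})\geq\frac{d}{\sqrt n+\sqrt{2\log N}}\;g_{k,N}.
\]
\end{lemma}

\begin{proof}
We compare the processes $\inner{\Gamma x_j}u$ and $d\inner{G_j}u$, indexed by
$j\leq N$ and $u\in S^{k-1}$. Between $(j,u)$ and $(j,v)$, their squared
increments are $|x_j|^2|u-v|^2$ and $d^2|u-v|^2$. Between $(i,u)$ and $(j,v)$
with $i\neq j$, the second process has squared increment $2d^2$, and the first
one has
\[
|x_i|^2+|x_j|^2-2\inner uv\inner{x_i}{x_j}\geq\min_\pm|x_i\pm x_j|^2\geq2d^2.
\]
By the Sudakov--Fernique inequality, $\E\max_j|\Gamma x_j|\geq d\,g_{k,N}$.
Now apply Lemma \ref{lem.matrix}.
\end{proof}

\section{Asymptotic estimates for the mean outer radii}\label{SEC main}

We first prove \eqref{eq.conc}, which is used in both theorems. For any two
families of points $x_j,y_j\in\R^n$,
\[
\int_{G_{n,k}}\max_j|P_F(x_j-y_j)|\,d\nu_{n,k}(F)
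\leq\Bigl(\frac kn\sum_{j=1}^N|x_j-y_j|^2\Bigr)^{1/2}.
\]
So $\Rt_k(K_N)$ is a $\sqrt{k/n}$-Lipschitz function of the isotropic
log-concave vector $(X_1,\dots,X_N)\in\R^{nN}$, and \eqref{eq.conc} follows
from Theorem \ref{thm.known}(c).

\begin{proof}[Proof of Theorem \ref{THM order}]
We start with the upper bound. Let $q=p+5$. By Jensen's inequality,
$\E\max_j\inner\eta{X_j}\leq p+\Lambda(\eta)$. By homogeneity,
$\E h_{K_N}(\eta)\leq(p+q)\|\eta\|_{V_q}$ for all $\eta$. We use Lemma
\ref{lem.matrix}, then \eqref{eq.chevet} with $f=h_{K_N}$, and finally
\eqref{eq.levelall} and \eqref{eq.maxnorm}:
\[
\begin{split}
\sqrt{n-1}\,\E\Rt_k(K_N)&\leq(p+q)\,\E\|G\|_{V_q}+\sqrt k\;\E\max_j|X_j|\\
&\leq C\bigl(\sqrt{np}+p\sqrt{\log n}\bigr)+\sqrt k\,(\sqrt n+Cp).
\end{split}
\]
This is the upper bound in expectation. Inequality \eqref{eq.conc} with
$u=Csp$ gives \eqref{eq.upper}.

We turn to the lower bound. If $X_1$ and $X_2$ lie in a ball of radius
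$\sqrt n/4$, the isotropic log-concave vector $(X_1-X_2)/\sqrt2$ has norm at
most $\sqrt n/2$. By Theorem \ref{thm.known}(d), every such ball therefore has
measure at most $e^{-c_2n}$.

Call $I\subseteq\{1,\dots,N\}$ \textit{separated} if $|X_j|>\sqrt n/4$ for all
$j\in I$ and $|X_i\pm X_j|>\sqrt n/4$ for all distinct $i,j\in I$. If $I$ is a
maximal separated set, possibly empty, each of the remaining points lies in
one of the balls of radius $\sqrt n/4$ centered at $0$ or at $\pm X_j$,
$j\in I$. So the probability that there is no separated set with $M$ elements
is at most
\[
\sum_{m=0}^{M-1}\binom Nm\bigl((2m+1)e^{-c_2n}\bigr)^{N-m}.
\]
If $c_2n<8\log2$, we take $M=1$, and the sum equals $e^{-c_2nN}$. Otherwise we
take $M=\lfloor\frac12\min\{N,e^{c_2n/2}\}\rfloor$, and the sum is at most
$2^Ne^{-c_2nN/4}\leq e^{-c_2nN/8}$. In both cases $1+\log M\simeq p$, because
$\log 2\leq p\leq n$. Lemma \ref{lem.separated}, applied to a separated set
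with $M$ elements, gives $\Rt_k(K_N)\geq c\,g_{k,M}\geq c'\sqrt{k+p}$. This
proves \eqref{eq.lower}, and hence also the lower bound in expectation.

It remains to check the two examples. For the Euclidean ball,
$|X_j|\leq\sqrt{n+2}$, and \eqref{eq.decouple} gives
$\E\Rt_k(K_N)\leq2g_{k,N}$.

For the cross-polytope, $X_j$ is uniform in
$a\conv\{\pm e_1,\dots,\pm e_n\}$, with $a=\sqrt{(n+1)(n+2)/2}$. Then
$\Pro(|\inner{X_j}{e_i}|>x)=(1-x/a)^n$, which equals $1/N$ for
$x=a(1-e^{-p/n})\simeq p$. Thus $\E\max_j|\inner{X_j}{e_i}|\geq cp$. Averaging
over the signs of the other coordinates, we get for all $F$ and $i$
\[
\E\max_j|P_FX_j|\geq|P_Fe_i|\;\E\max_j|\inner{X_j}{e_i}|\geq cp\,|P_Fe_i|.
\]
We maximize over $i$, integrate over $F$ and use Lemma \ref{lem.separated}
with $d=1$:
\[
\E\Rt_k(K_N)\geq cp\,\Rt_k(\conv\{e_1,\dots,e_n\})
\geq c'p\sqrt{\frac{k+\log n}n}.
\]
The other two terms of \eqref{eq.upper} are matched by the general lower
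bound.
\end{proof}

\begin{rmk}
The probability in \eqref{eq.lower} is optimal. For the Euclidean ball, all
the points fall in its $\varepsilon$-dilate with probability
$\varepsilon^{nN}$. Conditionally on this, $\Rt_k(K_N)\leq4\varepsilon g_{k,N}$
with probability at least $1/2$.

Also, if $\mu$ is uniform in a convex body $K$, nothing changes beyond
$N=e^n$. Indeed, $K\subseteq(n+1)B_2^n$, and $w(K)\leq C\sqrt{n\log n}$ by
\cite{B}. So Lemma \ref{lem.matrix} and \eqref{eq.chevet} give
$\Rt_k(K_N)\leq C\sqrt{n(k+\log n)}$ for every $N$. By monotonicity, the
estimates in expectation of Theorem \ref{THM order} hold and are sharp for all
$N\geq2$, with $\min\{\log N,n\}$ in place of $\log N$.
\end{rmk}

\begin{rmk}
The centroid body $Z_q(\mu)$, $q\geq1$, has support function
$\eta\mapsto\|\inner\cdot\eta\|_{L_q(\mu)}$. Since
$|x|^q\leq q^q(e^x+e^{-x})$, this function is at most
$Cq(\|\eta\|_{V_{5q}}+\|-\eta\|_{V_{5q}})$. Thus \eqref{eq.levelall} gives
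\[
w(Z_q(\mu))\leq C\left(\sqrt q+q\sqrt{\frac{\log n}n}\right).
\]
This removes the logarithm from the bound of \cite{GPT} for all
$q\leq n/\log n$. The estimate $w(Z_q(\mu))\leq C\sqrt q$ was proved by
Paouris \cite{P} for $q\leq\sqrt n$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{THM universal}]
Write $g=g_{k,N}$, and assume that $p(k+\log n)\leq cn$, where $c\leq c_1^2$
is small. If $p\leq c_1\sqrt n$, then $p(k+p)\leq2c_1^2n$, and the upper bound
is contained in Lemma \ref{lem.few}.

Suppose that $p>c_1\sqrt n$. Then $k\leq(c/c_1^2)p$. For $c$ small this gives
$g\simeq\sqrt p$ and $\sqrt k\leq g/2$. Choose $b>0$ with
$\E|G_1+be_1|=g+4$, and put $q=b^2/2$. From
$b\leq\E|G_1+be_1|\leq b+\E|G_1|$ we get $\max\{4,g/2\}\leq b\leq g+4$. Thus
$q\geq8$ and $q\simeq p$, with constants independent of $c$.

By Chebyshev's inequality, $\Pro(|G_1|<g+2)^N\geq3/4$, and so
$\Pro(|G_1|\geq g+2)\leq\log(4/3)/N\leq3/(4N)$. The law of $|G_1+be_1|$ has
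the increasing density $x\mapsto e^{-q}\phi_k(bx)$ with respect to the law of
$|G_1|$. Using Chebyshev's inequality again,
\[
\frac34\leq\Pro\bigl(g+2\leq|G_1+be_1|\leq g+6\bigr)
\leq e^{-q}\phi_k\bigl(b(g+6)\bigr)\frac3{4N}.
\]
That is, $\phi_k^{-1}(Ne^q)\leq b(g+6)$. For $c$ small we also have
$q\leq c_{1/8}n/\log n$ and $2\sqrt k\leq\sqrt n/b$. Proposition
\ref{prop.chernoff} with $\delta=1/8$ gives
\[
\E\Rt_k(K_N)\leq(g+6)\sqrt{\frac n{n-1}}
\left(1+\frac Cb+\frac{Cb}{\sqrt n}\right)
\leq\left(1+C'\sqrt{\frac pn}\right)g,
\]
where we used $b\simeq g\simeq\sqrt p$ and
$1/\sqrt p\leq c_1^{-1}\sqrt{p/n}$.

For the lower bound, let $N\geq2$ be arbitrary. Let $d$ be the smallest norm
among the $N^2$ isotropic log-concave vectors $X_j$ and $(X_i\pm X_j)/\sqrt2$,
$i<j$. Theorem \ref{thm.known}(d) gives
$\Pro(d\leq\sqrt n-u)\leq N^2e^{-cu^2}$, whence $\E d\geq\sqrt n-C\sqrt p$. By
Lemma \ref{lem.separated},
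\begin{equation}\label{eq.sharplower}
\E\Rt_k(K_N)\geq\frac{\sqrt n-C\sqrt p}{\sqrt n+\sqrt{2p}}\,g
\geq\left(1-C'\sqrt{\frac pn}\right)g.
\end{equation}
The bound $Cp/\sqrt n$ for arbitrary $N$ follows from \eqref{eq.decouple} and
\eqref{eq.sharplower}, and \eqref{eq.conc} was proved above.
\end{proof}

\section{The critical case}\label{SEC critical}

We finish with Theorem \ref{THM critical}. Under its assumptions, $k=o(p)$ and
$p=o(n)$. In particular, $g_{k,N}\sim\sqrt{2p}$.

\begin{proof}[Proof of Theorem \ref{THM critical}]
Let $q=\min\{p,n/(2k)\}$. The claimed limit is the limit of
$(p+q)/(2\sqrt{pq})$. So we have to show that $\sup_\mu\E\Rt_k(K_N)$ is
asymptotic to $(p+q)/\sqrt{2q}$.

Fix $0<\delta\leq1/8$. The sphere $S^{k-1}$ has a $\delta$-net with at most
$(3/\delta)^k$ points, so the cap $\{u:|u-e_1|\leq\delta\}$ has measure at
least $(\delta/3)^k$. Hence $\phi_k(x)\geq(\delta/3)^ke^{(1-\delta)x}$, and
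\[
\phi_k^{-1}(Ne^q)\leq\frac{p+q+k\log(3/\delta)}{1-\delta}
=(1+o(1))\frac{p+q}{1-\delta}.
\]
We have $q\to\infty$, $q=o(n/\log n)$ and $\sqrt k\leq\sqrt{n/(2q)}$.
Proposition \ref{prop.chernoff} therefore gives, uniformly in $\mu$,
\[
\E\Rt_k(K_N)\leq\frac{1+o(1)}{(1-\delta)(1-4\delta)}\cdot\frac{p+q}{\sqrt{2q}}.
\]
Letting $\delta\to0$ proves the upper estimate. If $\alpha\leq1$, then
$q\sim p$, and \eqref{eq.sharplower} gives the matching lower estimate for
every $\mu$.

Let $\alpha>1$, so that $q=n/(2k)$ for large $n$ and $p-q\to\infty$. An
isotropic vector uniformly distributed in a cone over a ball can be written as
\[
X=\sqrt{\frac{n+2}n}\,\Bigl(\bigl(n-(n+1)T\bigr)e_1+TZ\Bigr).
\]
Here $\Pro(T\leq x)=x^n$ on $[0,1]$, and $Z$ is independent of $T$ and uniform
in the ball of radius $\sqrt{n+1}$ of $e_1^\perp$. Let $(T_j,Z_j)$ correspond
to $X_j$, and let
\[
I=\bigl\{j\leq N:e^{-2p/n}\leq T_j\leq e^{-(p-q)/n}\bigr\}.
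\]
The cardinality of $I$ is binomial with mean $e^q-e^{-p}$, so it exceeds
$e^q/2$ with probability tending to $1$. Uniformly in $j\in I$, we have
$T_j=1-o(1)$ and $\inner{X_j}{e_1}\geq(1-o(1))(p-q)$.

Let $F\in G_{n,k}$ be an independent random subspace, and write
\[
u=\frac{P_Fe_1}{|P_Fe_1|}=u_1e_1+\sqrt{1-u_1^2}\;v,
\]
where $v$ is a unit vector in $e_1^\perp$. Since $k\to\infty$, we have
$u_1=|P_Fe_1|=(1+o(1))\sqrt{k/n}$ with probability tending to $1$. Given $F$
and the $T_j$, the variables $\inner{Z_j}v$ are independent, with density
proportional to $(1-x^2/(n+1))_+^{(n-2)/2}$. Hence
$\Pro(\inner{Z_j}v>x)=e^{-(1+o(1))x^2/2}$ if $x\to\infty$ and $x=o(\sqrt n)$.
It follows that, with probability tending to $1$, some $j\in I$ satisfies
$\inner{Z_j}v\geq(1-o(1))\sqrt{2q}$. For this index,
\[
|P_FX_j|\geq\inner{X_j}u\geq(1-o(1))\left((p-q)\sqrt{\frac kn}+\sqrt{2q}\right)
=(1-o(1))\frac{p+q}{\sqrt{2q}}.
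\]
Taking the expectation of $\max_j|P_FX_j|$ completes the proof.
\end{proof}

\end{document}
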